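\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\title{{\bf Two-sided estimates for the maximal singular integral in terms of singular integrals}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\Lpw}{L^p(\omega)}

\begin{document}
\maketitle

\begin{abstract}
The works \cite{MOV}, \cite{MOPV} and \cite{BMO1} describe the even and the odd smooth homogeneous Calder\'on-Zygmund operators $T$ for which the maximal singular integral $T^*f$ is controlled by $Tf$. Here we determine the size of $T^*f$ for every smooth homogeneous operator, with no parity or algebraic assumption. If $1<p<\infty$ and $\omega\in A_p$, the $\Lpw$ norm of $T^*f$ is comparable to that of $Tf$ plus the Triebel-Lizorkin $\dot F^0_{p,\infty}(\omega)$ norms of finitely many higher order Riesz transforms of $f$. This follows from a pointwise inequality of Cotlar type which can be reversed. The result extends to the $q$-variation and to truncations by curved convex bodies. For even and odd operators we show that the known algebraic condition is already forced by a multiplicative inequality, for any $p>0$ and any weight of polynomial growth, and we find the sharp exponent.
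\end{abstract}

\section{Introduction}

Let $n\ge2$ and let $K(x)=\Omega(x)/|x|^n$ be a kernel on $\Rn$, where $\Omega\not\equiv0$ is complex valued, homogeneous of degree $0$ and of mean zero on $S^{n-1}$. Unless we say otherwise, $\Omega$ is $C^\infty$ on the sphere. The truncations, the singular integral and the maximal singular integral are
$$
T^\ep f(x)=\int_{|y|>\ep}f(x-y)K(y)\,dy,\qquad Tf=\lim_{\ep\to0}T^\ep f,\qquad T^*f=\sup_{\ep>0}|T^\ep f|.
$$
Cotlar's inequality bounds $T^*f$ by $C(M(Tf)+Mf)$, where $M$ is the Hardy-Littlewood maximal operator. The question of when the second term is superfluous was raised in \cite{MV}. For $1<p<\infty$ and a Muckenhoupt weight $\omega\in A_p$, its norm version is
\begin{equation}\label{control}
\|T^*f\|_{\Lpw}\le C\|Tf\|_{\Lpw},\qquad f\in\Lpw .
\end{equation}

The answer involves the expansion $\Omega=\sum_{j\ge1}P_j$ on $S^{n-1}$, in which $P_j$ is a harmonic polynomial, homogeneous of degree $j$. With $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, the multiplier of $T$ is (see \cite[p.~73]{St})
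$$
m(\xi)=\sum_{j\ge1}\gamma_j\frac{P_j(\xi)}{|\xi|^j},\qquad \gamma_j=i^{-j}\pi^{n/2}\frac{\Gamma(j/2)}{\Gamma((n+j)/2)}.
$$
We write $P=P_d$ for the first non-zero $P_j$.

\begin{theoremA}[\cite{MOV}, \cite{MOPV}, \cite{BMO1}]
Let $\Omega$ be real valued and either even or odd. Then \eqref{control} holds if and only if
\begin{equation}\label{alg}
\begin{gathered}
P\text{ divides every }P_j,\text{ and }m=Pu\text{ on }S^{n-1}\\
\text{for a smooth function $u$ without zeros.}
\end{gathered}
\end{equation}
For even $\Omega$ this is equivalent to $T^*f\le CM(Tf)$, and also to $\|T^*f\|_{1,\infty}\le C\|Tf\|_1$. For odd $\Omega$ it is equivalent to $T^*f\le CM(M(Tf))$.
\end{theoremA}

The first two papers deal with $p=2$ and $\omega=1$. The necessity of \eqref{alg} for the other exponents and weights, and for the weak type inequality, is due to Bosch-Cam\'os, Mateu and Orobitg \cite{BMO1}. Later work concerns kernels of finite smoothness (\cite{B}, \cite{CD}), square truncations of the Beurling transform (\cite{BMO2}) and dimension-free constants for Riesz transforms (see \cite{KK}). Condition \eqref{alg} is very restrictive, and both \cite{MOV} and \cite{MOPV} point out the lack of any control of $T^*f$ by $Tf$ in the examples where it fails. In this paper we find, for every $T$, the exact term that is missing from \eqref{control}.

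Some notation is needed. By Hilbert's basis theorem we can fix $J$ such that $P_1,\dots,P_J$ generate the same polynomial ideal as all the $P_j$. Let $R_j$ be the higher order Riesz transform with multiplier $P_j(\xi)/|\xi|^j$. Fix a smooth radial function $\psi\ge0$, supported in $A=\{1/2\le|\xi|\le2\}$, with $\sum_{k\in\mathbb Z}\psi(2^{-k}\xi)^2=1$ for $\xi\ne0$. Let $\Delta_k$ be the operator with multiplier $\psi(2^{-k}\xi)$, and set
$$
\|g\|_{\dot F^0_{p,q}(\omega)}=\Big\|\Big(\sum_k|\Delta_kg|^q\Big)^{1/q}\Big\|_{\Lpw},\qquad
Ng(x)=\sup_k\sup_{|y-x|\le2^{-k}}|\Delta_kg(y)|,
$$
with a supremum in place of the sum if $q=\infty$. Note that $Ng\le CMg$. We put $M_rg=M(|g|^r)^{1/r}$. The $q$-variation of the truncations is
$$
V_qf(x)=\sup_{0<\ep_0<\dots<\ep_\nu}\Big(\sum_{l=1}^\nu|T^{\ep_l}f(x)-T^{\ep_{l-1}}f(x)|^q\Big)^{1/q}.
$$
It dominates $T^*f$, because $T^\ep f\to0$ as $\ep\to\infty$.

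Our main result is the following.

\begin{theorem}\label{T1}
Let $T$ be any smooth homogeneous Calder\'on-Zygmund operator, and let $1<p<\infty$, $\omega\in A_p$ and $f\in\Lpw$.
\begin{enumerate}[(a)]
\item Set $\N f=\sum_{j\le J}N(R_jf)$. For each $0<r\le1$ we have, almost everywhere,
$$
T^*f\le C\,M\big(|Tf|+\N f\big)\qquad\text{and}\qquad |Tf|+\N f\le C_r\,M_r(T^*f).
$$
\item $\displaystyle \|T^*f\|_{\Lpw}\simeq\|Tf\|_{\Lpw}+\sum_{j\le J}\|R_jf\|_{\dot F^0_{p,\infty}(\omega)}.$
\item $\displaystyle \|V_qf\|_{\Lpw}\simeq\|Tf\|_{\Lpw}+\sum_{j\le J}\|R_jf\|_{\dot F^0_{p,q}(\omega)}$ for $2<q<\infty$.
\end{enumerate}
\end{theorem}

In $L^2$ we can then say exactly how small $T^*f$ must be when $Tf$ is small. On the unit sphere put $\Pi=\sum_{j\le J}|P_j|$.

\begin{corollary}
For every $T$ as in Theorem \ref{T1}, and uniformly in $\delta>0$,
$$
\sup\big\{\|T^*f\|_2:\ \|f\|_2\le1,\ \|Tf\|_2\le\delta\big\}\simeq\sup_{|\xi|=1}\frac{\delta\,\Pi(\xi)}{\delta+|m(\xi)|}.
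$$
This tends to $0$ with $\delta$ if and only if all the $P_j$ vanish at the zeros of $m$. For $0<\theta\le1$, the inequality $\|T^*f\|_2\le C\|Tf\|_2^\theta\|f\|_2^{1-\theta}$ holds if and only if $\Pi\le C|m|^\theta$.
\end{corollary}

Next we return to the operators of Theorem A. Let $\kappa$ be the largest order of vanishing of $P$ at a point of $S^{n-1}$, so that $1\le\kappa\le d$. A weight of polynomial growth is a locally integrable $\omega\ge0$, not zero almost everywhere, such that $\int_{|x|<R}\omega$ grows at most like a power of $R$.

\begin{theorem}\label{T2}
Let $\Omega$ be real valued and either even or odd. The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $T^*f\le C\,M\big(|Tf|+N(Tf)\big)$ almost everywhere, for $f\in L^2$.
\item $\|V_qf\|_{\Lpw}\le C\|Tf\|_{\Lpw}$ whenever $1<p<\infty$, $\omega\in A_p$, $2<q<\infty$ and $f\in\Lpw$.
\item Condition \eqref{alg} holds.
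\item $\|T^*f\|_{1,\infty}\le C\|Tf\|_{H^1}$ for $f$ in the Hardy space $H^1(\Rn)$.
\item There are $0<p<\infty$, a weight $\omega$ of polynomial growth and an exponent $\frac{\kappa}{\kappa+2}<\theta\le1$ such that, for all Schwartz functions $f$,
$$
\|T^*f\|_{L^{p,\infty}(\omega)}\le C\,\|Tf\|_{\Lpw}^{\theta}\,\|f\|_{\Lpw}^{1-\theta}.
$$
\end{enumerate}
\end{theorem}

The implications from (d) and (e) to (c) contain those proved in \cite{BMO1}. The exponent $\kappa/(\kappa+2)$ is sharp for every $\kappa$. At that exponent the independence of $p$ found in \cite{BMO1} can fail too (Examples \ref{E1} and \ref{E2}). For odd operators, (a) refines the pointwise inequality of \cite{MOPV} and yields the endpoint estimate (d). For even operators the pointwise inequality of \cite{MOV} is better than (a), and we do not reprove it.

The proof of Theorem \ref{T1} applies to other truncations. Let $D$ be a bounded open convex set containing the origin. Define $T^\ep$ by integrating over $y\notin\ep D$, and define $T$, $m$, $T^*$ and $V_q$ accordingly. This changes $T$ by a multiple of the identity, and $T^*f$ by at most $CMf$. The spherical harmonics are replaced by the moments
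$$
Q_j(\xi)=j\int_D(y\cdot\xi)^jK(y)\,dy,\qquad j\ge1 .
$$
For the unit ball, the Funk-Hecke formula gives $Q_j=\sum_{0\le l<j/2}c_{jl}|\xi|^{2l}P_{j-2l}$ with $c_{j0}\ne0$. In that case the $Q_j$ and the $P_j$ therefore generate the same ideal.

\begin{theorem}\label{T3}
\begin{enumerate}[(a)]
\item If $\partial D$ is $C^\infty$ with positive Gaussian curvature, then Theorem \ref{T1} and the Corollary hold with $Q_j$ in place of $P_j$.
\item Let $D$ be arbitrary and $\Omega$ merely H\"older continuous. If the $Q_j$ have no common zero on $S^{n-1}$, then, for $f$ as in Theorem \ref{T1},
$$
T^*f\le CM(|Tf|+Nf),\qquad |Tf|+Nf\le CM(T^*f)
$$
almost everywhere, and $\|T^*f\|_{\Lpw}\simeq\|Tf\|_{\Lpw}+\|f\|_{\dot F^0_{p,\infty}(\omega)}$.
\end{enumerate}
\end{theorem}

If there are common zeros, the curvature cannot be dropped, and for $n\ge3$ no fixed finite order of smoothness suffices (Examples \ref{E4} and \ref{E5}).

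The main point of the proofs is that the multipliers of the truncations generate the same ideal of smooth functions as the $Q_j$. One inclusion gives the lower bounds. The other gives the upper bounds, provided that the oscillating factors are removed before dividing.

Section \ref{S2} contains the first inclusion and a lemma on test functions. In Section \ref{S3} we treat the case without common zeros, and in Section \ref{S4} the general case. Theorem \ref{T2} is proved in Section \ref{S5}, and Section \ref{S6} is devoted to examples. The positive constants $C$ and $c$ may depend on $K$, $D$, the exponents and the weight, but never on the function, the point or the scale.

\section{Multipliers}\label{S2}

In this section and the next, $\Omega$ is H\"older continuous and $D$ is any bounded open convex set containing $0$. Let $\rho$ be its gauge, so that $D=\{\rho<1\}$. Define a measure $\mu$ on $\partial D$ by
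$$
\int g\,d\mu=\int_{S^{n-1}}g\big(\zeta/\rho(\zeta)\big)\,\Omega(\zeta)\,dS(\zeta).
$$
It has total mass zero, and polar coordinates give
\begin{equation}\label{polar}
T^\ep f(x)=\int_\ep^\infty\!\!\int f(x-sy)\,d\mu(y)\,\frac{ds}s,\qquad Q_j(\xi)=\int(y\cdot\xi)^j\,d\mu(y).
\end{equation}
If $m_1$ is the multiplier of $T^1$, then that of $T^\ep$ is $m_1(\ep\xi)$, and
\begin{equation}\label{series}
m(\xi)-m_1(\xi)=\int_0^1\hat\mu(s\xi)\,\frac{ds}s=\sum_{j\ge1}\frac{(-i)^j}{j\,j!}\,Q_j(\xi).
\end{equation}

Let $\E$ be the Fr\'echet algebra $C^\infty(\Rn\setminus\{0\})$, and let $\I$ be the ideal of $\E$ generated by the $Q_j$. We write $T_a$ for the operator with multiplier $a$. Fix any generators $\tau_1,\dots,\tau_J$ of $\I$ which are homogeneous of degree $0$, and set
$$
R_j=T_{\tau_j},\qquad F_k=\sum_{j\le J}|\Delta_kR_jf|,\qquad \N f=\sum_{j\le J}N(R_jf).
$$
The choice is $\tau_j=P_j/|\xi|^j$ in Theorem \ref{T1} and $\tau_j=Q_j/|\xi|^j$ in Theorem \ref{T3}(a). In Theorem \ref{T3}(b) we have $\I=\E$, and we take $J=1$ and $\tau_1=1$.

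We make two reductions. First, $\Delta_kg$ is reproduced by convolution with a fixed Schwartz function dilated to scale $2^{-k}$. Hence
$$
\sup_k|\Delta_kg|\le Ng\le CM\big(\sup_k|\Delta_kg|\big),
$$
and the norm equivalences for $T^*$ follow from the pointwise inequalities with $r=1$.

Second, it is enough to consider Schwartz functions $f$. Indeed, $T$, $T^*$, $M$, $N$ and $R_j$ are bounded on $\Lpw$, and the weighted Littlewood-Paley inequality (\cite{Ku}) gives
\begin{equation}\label{LP}
\|g\|_{\dot F^0_{p,q}(\omega)}\le C\|g\|_{\Lpw},\qquad q\ge2 .
\end{equation}
Once the upper bound for $V_q$ is known for Schwartz functions, Fatou's lemma shows that $V_q$ is bounded on $\Lpw$ too. So the norm inequalities extend by density, and the pointwise ones pass to the limit along a subsequence.

Fix $\eta\in C_c^\infty(1,2)$ with $\eta\ge0$ and $\eta\not\equiv0$. Let $S_\ep$ be convolution with $\eta(\rho/\ep)K$. By \eqref{polar},
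\begin{equation}\label{S}
S_\ep f=\int_1^2\eta'(s)\,T^{\ep s}f\,ds,\qquad\text{and so}\qquad|S_\ep f|\le C\,T^*f .
\end{equation}
The multiplier of $S_\ep$ is $\sigma(\ep\xi)$, where $\sigma$ is the entire function
$$
\sigma(\xi)=\int\eta(s)\hat\mu(s\xi)\frac{ds}s=\sum_{j\ge1}c_jQ_j(\xi),\qquad c_j=\frac{(-i)^j}{j!}\int\eta(s)s^{j-1}ds\ne0 .
$$

\begin{lemma}\label{L1}
There are an integer $l_0$ and functions $w_{jl}\in C_c^\infty(\Rn)$ such that
$$
\psi(\xi)\tau_j(\xi)=\sum_{l=0}^{l_0}w_{jl}(\xi)\,\sigma(2^{-l}\xi),\qquad 1\le j\le J .
$$
Consequently, for every $L$,
\begin{equation}\label{repro}
F_k(y)\le C_L\sum_{l=0}^{l_0}\int\frac{2^{kn}\,|S_{2^{-k-l}}f(z)|}{(1+2^k|y-z|)^{L}}\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi_0\in A$. Let $\mathcal O$ be the Noetherian local ring of convergent complex power series at $\xi_0$, and let $\mathfrak m$ be its maximal ideal. Let $\mathfrak a$ be the ideal generated by the germs of $\sigma(2^{-l}\cdot)$, $l\ge0$. Krull's intersection theorem says that $\mathfrak a=\bigcap_\nu(\mathfrak a+\mathfrak m^\nu)$. Since $\mathcal O/\mathfrak m^\nu$ has finite dimension, $\mathfrak a$ is closed under coefficientwise convergence. Now
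$$
c_jQ_j=\lim_{l\to\infty}2^{lj}\Big(\sigma(2^{-l}\cdot)-\sum_{\nu<j}c_\nu2^{-l\nu}Q_\nu\Big),
$$
so by induction every $Q_j$ belongs to $\mathfrak a$. Thus, near $\xi_0$, each $\tau_j$ is a finite combination of the $\sigma(2^{-l}\cdot)$ with smooth coefficients. A finite partition of unity on $A$ gives the identity. To get \eqref{repro}, replace $\xi$ by $2^{-k}\xi$ and use that the $w_{jl}$ have Schwartz kernels.
\end{proof}

As in \cite{BMO1}, we test inequalities on functions whose spectrum shrinks to a point. A suitable choice of scales makes multiplier theorems unnecessary.

\begin{lemma}\label{L2}
Let $0<p<\infty$, let $\omega$ be a weight of polynomial growth and let $|\xi_0|=1$. There are Schwartz functions $f_\nu$, with $\hat f_\nu$ supported in $A$, such that
\begin{gather*}
\limsup_{\nu\to\infty}\|T_af_\nu\|_{\Lpw}\le C|a(\xi_0)|\quad\text{for all }a\in\E,\\
\liminf_{\nu\to\infty}\|T^*f_\nu\|_{L^{p,\infty}(\omega)}\ge c\sum_{j\le J}|\tau_j(\xi_0)| .
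\end{gather*}
The constants do not depend on $\xi_0$ or $a$.
\end{lemma}

\begin{proof}
Put $v(t)=\int_{|x|<t}\omega$ and choose $L>0$ so that $t^{-L}v(t)\to0$ as $t\to\infty$. For $\nu\ge2$ let $t_\nu$ maximize $t^{-L}v(t)$ on $[\nu,\infty)$. Then $v(t_\nu)>0$ and $v(st_\nu)\le s^Lv(t_\nu)$ for $s\ge1$. Summing over dyadic annuli we get, for any function $G$,
\begin{equation}\label{doubling}
\|G(\cdot/t_\nu)\|_{\Lpw}\le C\,v(t_\nu)^{1/p}\sup_x\,(1+|x|)^{(L+1)/p}|G(x)| .
\end{equation}
Take a Schwartz function $g$ with $\hat g$ supported in the unit ball and $|g|\ge1$ on the unit ball. Let $f_\nu(x)=v(t_\nu)^{-1/p}e^{ix\cdot\xi_0}g(x/t_\nu)$. Then
$$
|T_af_\nu(x)|=v(t_\nu)^{-1/p}|g_\nu(x/t_\nu)|,\qquad \hat g_\nu(\xi)=a(\xi_0+\xi/t_\nu)\,\hat g(\xi),
$$
and $g_\nu\to a(\xi_0)g$ in the Schwartz class. The first assertion follows from \eqref{doubling}. Looking only at the ball $|x|<t_\nu$, we also obtain
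$$
\liminf_{\nu\to\infty}\|T_af_\nu\|_{L^{p,\infty}(\omega)}\ge|a(\xi_0)| .
$$
Apply this to $a=\sigma(2^{-l}\cdot)$, $0\le l\le l_0$. Since $\psi(\xi_0)=1$, the second assertion follows from \eqref{S} and Lemma \ref{L1}.
\end{proof}

\section{The case without common zeros}\label{S3}

Let $\phi$ be a radial Schwartz function with $\hat\phi=1$ near $0$ and $\hat\phi(\xi)=0$ for $|\xi|\ge1/4$. Put $\phi_\ep=\ep^{-n}\phi(\cdot/\ep)$. As in the proof of Cotlar's inequality, we define $E_\ep$ by
\begin{equation}\label{split}
T^\ep f=\phi_\ep*Tf+E_\ep f,\qquad E_\ep f=\sum_k\Delta_k^2E_\ep f .
\end{equation}
The term $\phi_\ep*Tf$ is bounded by $CM(Tf)$. From now on, when $k$ and $\ep$ are given, we write $\lambda=2^k\ep$. For $\lambda\ge1$ and a fixed integer $L\ge n+2$ set
$$
W_\lambda(y)=\big(1+\lambda|\rho(y)-1|\big)^{-L}.
$$
The next lemma, which holds for any choice of the $\tau_j$, is a Carleson measure estimate.

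\begin{lemma}\label{L3}
For all $x$ and $\ep$,
$$
\sum_{k:\,\lambda\ge1}\int W_\lambda(y)F_k(x-\ep y)\,dy\le C\,M(\N f)(x).
$$
\end{lemma}

\begin{proof}
Put $g(z)=\N f(x-\ep z)$. If $|z-y|\le1/\lambda$, then $F_k(x-\ep y)\le g(z)$ and $W_\lambda(y)\le CW_\lambda(z)$. Since $\partial D$ is a compact Lipschitz hypersurface, for a small fixed $c$ the set $X_\lambda=\{z:\lambda|\rho(z)-1|\ge c\}$ fills at least half of every ball of radius $1/\lambda$. Averaging over $z\in X_\lambda\cap B(y,1/\lambda)$ and using Fubini's theorem, we get
$$
\int W_\lambda(y)F_k(x-\ep y)\,dy\le C\int_{X_\lambda}W_\lambda(z)g(z)\,dz .
$$
The numbers $\lambda$ form a geometric progression, so
$$
\sum_{k:\,\lambda\ge1}\chi_{X_\lambda}(z)W_\lambda(z)\le C\max\big(c,|\rho(z)-1|\big)^{-L}\le C(1+|z|)^{-L}.
$$
Finally, $\int(1+|z|)^{-L}g(z)\,dz\le CM(\N f)(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(b)]
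Here $F_k=|\Delta_kf|$ and $\N f=Nf$. The bound $Nf\le CM(T^*f)$ follows from \eqref{repro} and \eqref{S}, and $|Tf|\le T^*f$.

For the other inequality, let $0<\alpha<1$ be a H\"older exponent of $\Omega$. The kernel $\mathcal K=K\chi_{D^c}-T\phi$ of $E_1$ satisfies the standard estimate $|\mathcal K(y)|\le C(1+|y|)^{-n-\alpha}$. Its Fourier transform tends to $0$ at the origin by \eqref{series}, so $\int\mathcal K=0$. With $\Psi_\lambda=\lambda^n\psi^\vee(\lambda\cdot)$ we have
$$
\Delta_k^2E_\ep f(x)=\int(\Psi_\lambda*\mathcal K)(y)\,\Delta_kf(x-\ep y)\,dy .
$$
If $\lambda<1$, then
$$
|\Psi_\lambda*\mathcal K(y)|\le\int|\Psi_\lambda(y-z)-\Psi_\lambda(y)|\,|\mathcal K(z)|\,dz\le\frac{C\lambda^{n+\alpha}}{(1+\lambda|y|)^{n+\alpha}},
$$
and so $|\Delta_k^2E_\ep f|\le C\lambda^\alpha MF_k$.

If $\lambda\ge1$, then $\Psi_\lambda*T\phi=0$. Let $K_0$ be $K$ times a smooth function which vanishes near $0$ and equals $1$ outside $D$. Since $\int\Psi_\lambda=0$,
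\begin{align*}
|\Psi_\lambda*\mathcal K(y)|&\le\int|\Psi_\lambda(z)|\Big(|K_0(y-z)-K_0(y)|+C|\chi_D(y-z)-\chi_D(y)|\Big)dz\\
&\le C\lambda^{-\alpha}(1+|y|)^{-n-\alpha}+CW_\lambda(y).
\end{align*}
The first term contributes at most $C\lambda^{-\alpha}MF_k$. Summing in $k$, and using $F_k\le Nf$ and Lemma \ref{L3}, we get $|E_\ep f|\le CM(Nf)$.
\end{proof}

\section{The general case}\label{S4}

We now prove Theorem \ref{T1}, the Corollary and Theorem \ref{T3}(a) together. Thus $\Omega$ is smooth, $\partial D$ is smooth with positive curvature, and the generators $\tau_j$ are arbitrary. We need estimates like those of Section \ref{S3} after division by the $\tau_j$. The tool is a theorem of Malgrange.

\begin{theoremB}[{\cite[Chapter VI, \S1]{Ma}}]
Let $U\subset\Rn$ be open. A submodule of $C^\infty(U;\mathbb R)^s$ generated by finitely many real analytic maps is closed.
\end{theoremB}

The ideal $\I$ is generated by finitely many of the $Q_j$. Taking $s=2$, with generators $Q_j$ and $iQ_j$, we see that $\I$ is closed in $\E$. It is also invariant under dilations.

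\begin{lemma}\label{L4}
\begin{enumerate}[(i)]
\item If $\Theta$ is smooth on $(\Rn\setminus\{0\})\times\mathbb R$, then the function $\xi\mapsto\int\Theta(\xi,y\cdot\xi)\,d\mu(y)$ belongs to $\I$.
\item Let $\mathcal B\subset\I$ be bounded in $\E$, and let $\ell$ be a positive integer. Then every $a\in\mathcal B$ can be written as $\sum_{j\le J}u_j\tau_j$, with $u_j\in\E$ and $\|u_j\|_{C^\ell(A)}\le C(\mathcal B,\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{polar}, and because $\mu$ has mass zero, (i) holds when $\Theta$ is a polynomial. Polynomials are dense in the smooth functions on any open set, and $\I$ is closed, so (i) holds in general.

The map $(u_j)\mapsto\sum u_j\tau_j$ from $\E^J$ onto the Fr\'echet space $\I$ is open, by the open mapping theorem. Hence the image of $\{\max_j\|u_j\|_{C^\ell(A)}\le1\}$ is a neighbourhood of $0$ in $\I$, and it absorbs $\mathcal B$. This is (ii).
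\end{proof}

Call $a\in\E$ a symbol of order $s$ if $|\partial^\beta a(\xi)|\le C_\beta|\xi|^{s-|\beta|}$ for $|\xi|\ge1$ and all $\beta$. In that case the functions $\lambda^{-s}a(\lambda\cdot)$, $\lambda\ge1$, form a bounded subset of $\E$.

Let $h(\xi)=\sup_{y\in D}y\cdot\xi$ be the support function of $D$, and fix $0<c_0<\min_{S^{n-1}}h$. Take a smooth function $\chi_+$ on $\mathbb R$, equal to $1$ on $[c_0,\infty)$ and to $0$ on $(-\infty,-c_0]$, and put $\chi_-=1-\chi_+$. Then
\begin{equation}\label{phase}
\hat\mu(\xi)=\sum_\pm e^{\mp ih(\pm\xi)}a_\pm(\xi),\qquad
a_\pm(\xi)=e^{\pm ih(\pm\xi)}\int e^{-iy\cdot\xi}\chi_\pm\Big(\frac{y\cdot\xi}{|\xi|}\Big)d\mu(y).
\end{equation}
The function $y\mapsto y\cdot\xi$ has exactly two critical points on $\partial D$. Both are non-degenerate, the critical values are $\pm h(\pm\xi)$, and each cutoff retains one of them. By stationary phase with parameters (\cite[\S\S1.1, 1.2]{So}), $a_\pm$ are symbols of order $-(n-1)/2$. This is true for any smooth density on $\partial D$, and each symbol estimate involves finitely many derivatives of the density. For our measure $\mu$, Lemma \ref{L4}(i) shows in addition that $a_+$ and $a_-$ both belong to $\I$.

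\begin{lemma}\label{L5}
We have $m_1(\xi)=\sum_\pm e^{\mp ih(\pm\xi)}b_\pm(\xi)$, where $b_\pm$ belong to $\I$ and are symbols of order $-(n+1)/2$. Moreover $m\in\I$.
\end{lemma}

\begin{proof}
By \eqref{polar}, $m_1(\xi)=\int_1^\infty\hat\mu(s\xi)\,ds/s$. The two signs are treated alike. Put $\alpha(s,\xi)=a_+(s\xi)/s$ and $b_+(\xi)=\int_1^\infty e^{-i(s-1)h(\xi)}\alpha(s,\xi)\,ds$. For $s\ge1$ and $\xi$ outside a neighbourhood of the origin,
$$
|\partial_\xi^\beta\partial_s^l\alpha(s,\xi)|\le Cs^{-l-1}(s|\xi|)^{-(n-1)/2}|\xi|^{-|\beta|}.
$$
Also $\partial_s^l\alpha(s,\cdot)\in\I$, since $\I$ is closed and dilation invariant. Integrating by parts $\nu$ times,
$$
b_+(\xi)=\sum_{l<\nu}\frac{\partial_s^l\alpha(1,\xi)}{(ih(\xi))^{l+1}}+\frac1{(ih(\xi))^{\nu}}\int_1^\infty e^{-i(s-1)h(\xi)}\,\partial_s^\nu\alpha(s,\xi)\,ds .
$$
The finite sum is a symbol of order $-(n+1)/2$ and lies in $\I$. In the last term, each derivative in $\xi$ costs at most a factor $Cs$. So its derivatives of order less than $\nu$ are given by absolutely convergent integrals, and they are $O(|\xi|^{-\nu-(n-1)/2})$. Taking $\nu=|\beta|+1$ gives the estimate for $\partial^\beta b_+$.

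The same formula exhibits $b_+$ as a limit of elements of $\I$ in the $C^{\nu-1}$ norm on compact sets. As $\nu$ is arbitrary and $\I$ is closed, $b_+\in\I$. Hence $m_1\in\I$, and then $m\in\I$ by \eqref{series}.
\end{proof}

\begin{lemma}\label{L6}
Given $L$, there is $\ell$ such that, for $\lambda\ge1$ and $a$ smooth with support in $A$,
$$
\Big|\int e^{i\lambda(y\cdot\xi\mp h(\pm\xi))}a(\xi)\,d\xi\Big|\le C\|a\|_{C^\ell}\,\lambda^{-(n-1)/2}\,W_\lambda(y).
$$
\end{lemma}

\begin{proof}
Changing $\xi$ to $-\xi$ and conjugating, we reduce to the upper sign. Assume $\|a\|_{C^\ell}\le1$. The polar body $D^\circ=\{h<1\}$ has smooth boundary of positive curvature, and its support function is $\rho$. Write $\xi=t\zeta$ with $\zeta\in\partial D^\circ$. The integral becomes
$$
\int e^{-i\lambda t}\int_{\partial D^\circ}e^{i\lambda t\,y\cdot\zeta}\,\tilde a(t,\zeta)\,dS(\zeta)\,dt,
$$
where $\tilde a$ is smooth and vanishes for $t$ outside a fixed compact subset of $(0,\infty)$.

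If $\rho(y)\le1/2$, then $y\cdot\zeta\le1/2$, and integration by parts in $t$ gives $O(\lambda^{-L-n})$. If $\rho(y)>1/2$, we apply \eqref{phase} on $\partial D^\circ$. The inner integral equals
$$
e^{i\lambda t\rho(y)}A_1(t)+e^{-i\lambda t\rho(-y)}A_2(t),
$$
where $A_1$, $A_2$ and their first $L$ derivatives are $O(\lambda^{-(n-1)/2})$, uniformly in $y$. Integrate by parts in $t$, and use $\rho(-y)+1\ge c|\rho(y)-1|$ for the second term.
\end{proof}

\begin{lemma}\label{L7}
Fix $L\ge n+2$. With $\lambda=2^k\ep$ we have
\begin{align}
|\Delta_k^2E_\ep f(x)|+|\ep\partial_\ep\Delta_k^2E_\ep f(x)|&\le C\lambda\,MF_k(x),&&\lambda<1,\label{low}\\
|\Delta_k^2E_\ep f(x)|+\frac1\lambda|\ep\partial_\ep\Delta_k^2E_\ep f(x)|&\le C\!\int\! W_\lambda(y)F_k(x-\ep y)\,dy,&&\lambda\ge1,\label{high}
\end{align}
and, for all $\lambda$,
\begin{equation}\label{smooth}
|\Delta_k^2S_\ep f(x)|\le C\min(\lambda,\lambda^{-L})\int\frac{F_k(x-2^{-k}y)}{(1+|y|)^{L}}\,dy .
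\end{equation}
\end{lemma}

\begin{proof}
The multipliers of $E_\ep$, $\ep\partial_\ep E_\ep$ and $S_\ep$ have the form $e(\ep\xi)$, where $e$ is respectively
$$
e_0=m_1-\hat\phi\,m,\qquad e_1=-\hat\mu-m\,\xi\cdot\nabla\hat\phi,\qquad\sigma .
$$
All three belong to $\I$, by Lemmas \ref{L4}(i) and \ref{L5}. If $e(\lambda\xi)=\sum_ju_j(\xi)\tau_j(\xi)$ on $A$, then
\begin{equation}\label{rep}
\Delta_k^2T_{e(\ep\cdot)}f(x)=\sum_{j\le J}\int(\psi u_j)^\vee(y)\,\Delta_kR_jf(x-2^{-k}y)\,dy .
\end{equation}

Near the origin each of the three functions agrees with an entire function vanishing at $0$; for $e_0$ this is \eqref{series}. So the functions $\lambda^{-1}e(\lambda\cdot)$, $\lambda<1$, form a bounded subset of $\I$. By Lemma \ref{L4}(ii) we can choose the $u_j$ so that $|(\psi u_j)^\vee(y)|\le C\lambda(1+|y|)^{-L}$. This proves \eqref{low}, and \eqref{smooth} for $\lambda<1$. Since $\sigma$ is a Schwartz function, the family $\lambda^L\sigma(\lambda\cdot)$, $\lambda\ge1$, is also bounded, which gives the rest of \eqref{smooth}.

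Let $\lambda\ge1$. On $A$ we have $e_0(\lambda\xi)=m_1(\lambda\xi)$. Apply Lemma \ref{L4}(ii) to the bounded families $\lambda^{(n+1)/2}b_\pm(\lambda\cdot)$. It shows that we may take
$$
u_j(\xi)=\lambda^{-(n+1)/2}\sum_\pm e^{\mp i\lambda h(\pm\xi)}u_j^\pm(\xi),\qquad\|u_j^\pm\|_{C^\ell(A)}\le C .
$$
By Lemma \ref{L6}, $\lambda^n|(\psi u_j)^\vee(\lambda y)|\le CW_\lambda(y)$. Replacing $y$ by $\lambda y$ in \eqref{rep} gives the bound for the first term in \eqref{high}. For the second term, $e_1(\lambda\xi)=-\hat\mu(\lambda\xi)$ on $A$. We argue in the same way with $a_\pm$ in place of $b_\pm$, which costs a factor $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(a) and (b)]
Sum \eqref{low} and \eqref{high} in $k$, using $F_k\le\N f$ and Lemma \ref{L3}. We get $|E_\ep f|\le CM(\N f)$, and by \eqref{split} the first inequality of (a) follows.

For the second we use a self-improvement argument from the theory of Hardy spaces (\cite{FS}, \cite{ST}). Put $b=(n+1)/r$, take $L\ge b+n+1$, and consider the Peetre maximal function
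$$
F^*(x)=\sup_{k,y}\frac{F_k(y)}{(1+2^k|x-y|)^{b}} .
$$
It is finite, since $F_k\le C\|\hat f\|_1$, and $\N f\le CF^*$. Summing \eqref{smooth} in $k$ gives
$$
|S_\ep f(z)|\le CF^*(x)\sum_k\min(\lambda,\lambda^{-L})\Big(1+\frac{\lambda|x-z|}\ep\Big)^b\le CF^*(x)\Big(1+\frac{|x-z|}\ep\Big)^b .
$$
Taking a geometric mean with \eqref{S} we get, for $0\le l\le l_0$,
$$
|S_{2^{-k-l}}f(z)|\le C\,T^*f(z)^r\,F^*(x)^{1-r}\,(1+2^k|x-z|)^{b(1-r)} .
$$
Insert this in \eqref{repro} and use $1+2^k|x-z|\le(1+2^k|x-y|)(1+2^k|y-z|)$. We obtain
$$
\frac{F_k(y)}{(1+2^k|x-y|)^{b}}\le CF^*(x)^{1-r}\int\frac{2^{kn}\,T^*f(z)^r}{(1+2^k|x-z|)^{n+1}}\,dz .
$$
Hence $F^*\le C(F^*)^{1-r}M((T^*f)^r)$, that is, $F^*\le CM_r(T^*f)$. Since $|Tf|\le T^*f$, this proves (a). As explained in Section \ref{S2}, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(c)]
We use two known results, valid for $1<p<\infty$ and $\omega\in A_p$. The operator $M$ is bounded on $L^p(\omega;\ell^q)$ for $1<q<\infty$ (\cite{AJ}). The $q$-variation of the averages over centred balls is bounded on $\Lpw$ for $q>2$ (\cite{MTX}).

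We start with the lower bound. Since $\int\eta'=0$, \eqref{S} gives
$$
|S_\ep f|\le C\sup_{1<s<2}|T^{\ep s}f-T^\ep f|,\qquad\text{and so}\qquad\Big(\sum_k|S_{2^{-k}}f|^q\Big)^{1/q}\le CV_qf .
$$
By \eqref{repro}, $F_k\le C\sum_{l\le l_0}M(S_{2^{-k-l}}f)$. The vector-valued maximal inequality, together with $|Tf|\le V_qf$, gives the lower bound.

For the upper bound we use \eqref{split}. The radial function $\phi$ is an integral of normalized characteristic functions of centred balls with respect to a finite measure. So the $q$-variation of $\phi_\ep*Tf$ has norm at most $C\|Tf\|_{\Lpw}$.

To treat $E_\ep f$ we separate the dyadic intervals $I_\nu=[2^{-\nu},2^{1-\nu})$, as is customary (see \cite{JSW}). For a function $u$ of $\ep$, let $\|u\|_\nu$ be the sum of $\sup_{I_\nu}|u|$ and the $q$-variation of $u$ on $I_\nu$. The $q$-variation of $u$ on $(0,\infty)$ is at most $C(\sum_\nu\|u\|_\nu^q)^{1/q}$. Its $q$-variation on $I_\nu$ is at most
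\begin{equation}\label{interp}
\Big(2\sup_{I_\nu}|u|\Big)^{1-1/q}\Big(\int_{I_\nu}|u'|\Big)^{1/q}.
\end{equation}
Choose $1<s<\min(p,q)$ with $\omega\in A_{p/s}$. Fix $x$, let $k=\nu+l$ and put $u(\ep)=\Delta_k^2E_\ep f(x)$. We claim that
\begin{equation}\label{block}
\|u\|_\nu\le C\,2^{-\delta|l|}M_sF_{\nu+l}(x),\qquad\delta=(1-1/s)(1-1/q).
\end{equation}

On $I_\nu$ we have $2^l\le\lambda<2^{l+1}$, so for $l<0$ the claim follows from \eqref{low}. Let $l\ge0$. We have $\int W_\lambda\le C/\lambda$ and $W_\lambda(y)\le C(1+|y|)^{-L}$. Thus \eqref{high} and H\"older's inequality give $\sup_{I_\nu}|u|\le C2^{-l(1-1/s)}M_sF_k(x)$. Again by \eqref{high},
\begin{align*}
\int_{I_\nu}|u'|&\le C\,2^{\nu n}\int F_k(x-z)\int_{I_\nu}\frac{2^k\,d\ep}{(1+2^k|\rho(z)-\ep|)^{L}}\,dz\\
&\le C\,2^{\nu n}\int\frac{F_k(x-z)}{(1+2^\nu|z|)^{L-1}}\,dz\le C\,MF_k(x).
\end{align*}
Now \eqref{interp} yields \eqref{block}.

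Summing in $l$ by Minkowski's inequality, we find that the $q$-variation of $E_\ep f$ is at most $C(\sum_k(M_sF_k)^q)^{1/q}$. The boundedness of $M$ on $L^{p/s}(\omega;\ell^{q/s})$ completes the proof.
\end{proof}

\begin{proof}[Proof of the Corollary]
Call the two suprema $\Lambda(\delta)$ and $B(\delta)$, and extend $\Pi$ by homogeneity of degree $0$. Since $m\in\I$, we have $|m|\le C\Pi$. Theorem \ref{T1}(b) and Plancherel's theorem then give $\|T^*f\|_2\le C\|\Pi\hat f\|_2$. As $\Pi\le B(\delta)(1+|m|/\delta)$, we get $\Lambda(\delta)\le CB(\delta)$.

Conversely, take $f_\nu$ from Lemma \ref{L2}, with $p=2$ and $\omega=1$. For a small fixed $c$ and large $\nu$, the functions $c\,\delta(\delta+|m(\xi_0)|)^{-1}f_\nu$ are admissible in the definition of $\Lambda(\delta)$. Hence $\Lambda(\delta)\ge cB(\delta)$.

If $m(\xi_0)=0$, then $B(\delta)\ge\Pi(\xi_0)$ for all $\delta$. If $\Pi$ vanishes at every zero of $m$, then $B(\delta)\to0$ by Dini's theorem. Finally, the multiplicative inequality means that $B(\delta)\le C\delta^\theta$. This follows from $\Pi\le C|m|^\theta$, and it implies that bound on letting $\delta\to|m(\xi)|$.
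\end{proof}

\section{The even and odd cases}\label{S5}

Now $D$ is the unit ball, and $\Omega$ is smooth, real valued and either even or odd. We first show that the divisibility in \eqref{alg} follows from an inclusion of zero sets alone. The final orthogonality step comes from \cite{MOV}. The link between common zeros of harmonic polynomials and vanishing spherical means is familiar in integral geometry (see \cite{AQ}).

\begin{lemma}\label{L8}
Assume that all the $P_j$ vanish at the zeros of $m$. Then $P$ divides every $P_j$, and $i^dm=Pu$, where $u\in\E$ is real valued and does not change sign.
\end{lemma}

\begin{proof}
The function $i^dm$ is real, because all the degrees that occur have the parity of $d$. Let $G$ be a real greatest common divisor of $P_1,\dots,P_J$. It is homogeneous and divides every $P_j$. Since $m\in\I$, we have $i^dm=Gu$ with $u\in\E$ real valued.

Let $Y$ be the union of the origin, the common real zeros of $P_1/G,\dots,P_J/G$, and the set $\{G=0,\nabla G=0\}$. The second set has dimension at most $n-2$, because those polynomials are coprime. So does the third. Indeed, it is contained in $\{P=0,\nabla P=0\}$, and a non-zero harmonic function cannot have zero Cauchy data on a piece of hypersurface. Hence $X=\Rn\setminus Y$ is open, dense and connected. By hypothesis, $u$ has no zeros in $X\cap\{G\ne0\}$.

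We claim that every $\xi_0\in X$ has a neighbourhood in which $u$ has a single sign off $\{G=0\}$. This is clear if $G(\xi_0)\ne0$. If $G(\xi_0)=0$, the hypersurface $\{G=0\}$ divides a small neighbourhood of $\xi_0$ into two connected parts, on which $G$ has opposite signs. Suppose that $u$ also had opposite signs on them. Then $i^dm$ would have the same strict sign on both parts. So $m$ would have non-zero mean on small spherical caps centred at $\zeta_0=\xi_0/|\xi_0|$. But by the Funk-Hecke formula the mean of $P_j$ on such a cap is a multiple of $P_j(\zeta_0)=0$, and therefore the mean of $m$ is zero. This proves the claim.

Since $X$ is connected and dense, $u$ does not change sign. Therefore
$$
i^d\int_{S^{n-1}}mG\,dS=\int_{S^{n-1}}G^2u\,dS\ne0 .
$$
On the sphere $m$ is orthogonal to all polynomials of degree less than $d$. So $G$ has degree at least $d$, and it is a constant multiple of $P$.
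\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (c). Then $m$ generates $\I$, and we may apply Section \ref{S4} with $J=1$ and $\tau_1=m$. This gives (a) and, by \eqref{LP}, also (b).

Condition (b) implies (e), since $T^*f\le V_qf$. Condition (a) implies (d) for $f\in H^1\cap L^2$, because $M$ is of weak type $(1,1)$ and $\|Ng\|_1\le C\|g\|_{H^1}$ (\cite{FS}). It extends to all of $H^1$ by density, as $T$ is bounded on $H^1$.

Next we show that each of (d) and (e) implies
\begin{equation}\label{loj}
\Pi\le C|m|^\theta\quad\text{on }S^{n-1},\qquad\text{for some }\ \frac\kappa{\kappa+2}<\theta\le1 .
\end{equation}
For (e), apply Lemma \ref{L2} with $a=m$ and $a=1$. For (d), recall that the $H^1$ norm of a function is comparable to the sum of the $L^1$ norms of the function and of its first order Riesz transforms. Lemma \ref{L2}, with $p=1$, $\omega=1$ and the multipliers $m$ and $m\,\xi_l/|\xi|$, then gives \eqref{loj} with $\theta=1$.

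It remains to deduce (c) from \eqref{loj}. Lemma \ref{L8} applies, so we only have to show that $u$ has no zeros. Suppose that $u(\xi_0)=0$ with $|\xi_0|=1$. As $u$ is smooth and does not change sign, $|u(\xi)|\le C|\xi-\xi_0|^2$ near $\xi_0$. By \eqref{loj} and homogeneity,
$$
|P(\xi)|^{1-\theta}\le C|\xi-\xi_0|^{2\theta}
$$
at the points near $\xi_0$ where $P\ne0$. On a suitable short segment through $\xi_0$ we have $|P(\xi)|\ge c|\xi-\xi_0|^\kappa$. Hence $\kappa(1-\theta)\ge2\theta$, which contradicts $\theta>\kappa/(\kappa+2)$.
\end{proof}

\section{Examples}\label{S6}

The truncations are by balls, except in Example \ref{E4}.

\begin{example}[The exponent in Theorem \ref{T2} is sharp]\label{E1}
Let $n\ge3$, $d\ge1$ and
$$
H(\xi)=\operatorname{Im}(\xi_1+i\xi_2)^d,\qquad m(\xi)=i^{-d}\,\frac{(\xi_1^2+\xi_2^2)H(\xi)}{|\xi|^{d+2}} .
$$
The polynomial $\big(\xi_1^2+\xi_2^2-\frac{2d+2}{2d+n}|\xi|^2\big)H$ is harmonic. So $m$ comes from a real kernel with the parity of $d$, the polynomial $P$ is a multiple of $H$, and $\kappa=d$. Condition \eqref{alg} fails at the point $e_n=(0,\dots,0,1)$. However, $|H|\le(\xi_1^2+\xi_2^2)^{d/2}$, and so $\Pi\le C|H|\le C|m|^{d/(d+2)}$ on the sphere. By the Corollary, the inequality in (e) holds in $L^2$ with $\theta=\kappa/(\kappa+2)$.
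\end{example}

\begin{example}[At the critical exponent the inequality depends on $p$]\label{E2}
Let $n$ be even and write $\xi=(\xi',\xi'')\in\mathbb R^{n/2}\times\mathbb R^{n/2}$. Put $H=|\xi'|^2-|\xi''|^2$ and $m=H^3/|\xi|^6$. Since $H^3-\frac6{n+6}|\xi|^4H$ is harmonic, the kernel is real and even, $P=P_2$ is a multiple of $H$, and $\kappa=1$. The Corollary gives
$$
\|T^*f\|_2\le C\|Tf\|_2^{1/3}\|f\|_2^{2/3}.
$$
Now let $n\ge6$ and $2n/(n-4)<p<\infty$. We adapt L.~Schwartz's counterexample to spectral synthesis. Let $\varpi\ne0$ be a measure with smooth compactly supported density on $\{H=0,\ \xi_1>0\}$. This cone has $n-2$ non-zero principal curvatures, so $|\varpi^\vee(x)|\le C(1+|x|)^{-(n-2)/2}$ by \cite{L}. Hence $f=(\partial_1\varpi)^\vee$ belongs to $L^p$. From $H\varpi=0$ we get $H\hat f=-2\xi_1\varpi\ne0$ and $H^2\hat f=0$. Thus $Tf=0$ and $R_2f\ne0$, and Theorem \ref{T1} shows that $T^*f\ne0$. Consequently $\|T^*f\|_p\le C\|Tf\|_p^\theta\|f\|_p^{1-\theta}$ fails for every $\theta>0$. We do not know the analogue of the Corollary for $p\ne2$.
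\end{example}

\begin{example}[The function spaces in Theorem \ref{T1}]\label{E3}
Let $f=\psi^\vee$, so that $|Tf|+\N f$ decays rapidly. Choose $a$ with $c_a=\int_{z_1<-a}f(z)\,dz\ne0$. By dominated convergence, $t^nT^{t+a}f(t\zeta)\to c_a\Omega(\zeta)$ as $t\to\infty$, for $|\zeta|=1$. So $T^*f\notin L^1$. Thus (b) fails for $p=1$, and in the first inequality of (a) one cannot replace $M$ by $M_r$ with $r<1$.

Nor can the Triebel-Lizorkin norms in (b) be replaced by Lebesgue norms in general. Suppose that $m(\xi_0)=0\ne\Pi(\xi_0)$. Take $g$ as in the proof of Lemma \ref{L2} and $f(x)=\sum_{k=1}^\nu e^{i16^kx\cdot\xi_0}g(x)$. The image of the $k$-th term under $T$ has $L^2$ norm $O(16^{-k})$, and $\sup_kF_k(x)\le C(1+|x|)^{-n}$. Hence $\|T^*f\|_2\le C$, whereas $\sum_j\|R_jf\|_2\simeq\nu^{1/2}$ for large $\nu$.
\end{example}

\begin{example}[Curvature is needed]\label{E4}
Let $n=2$, $D=(-1,1)^2$ and $K(x)=x_1/|x|^3$. All the $Q_j$ are odd in $\xi_1$, and $Q_1$ and $|\xi|m$ are non-zero multiples of $\xi_1$. So the conclusion of Theorem \ref{T1}(b) would give $\|T^*f\|_p\le C\|Tf\|_p$. We show that this fails for all $1<p<\infty$.

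Take $f(x)=g(x_1)v(x_2/\delta)$, where $0\ne\hat g\in C_c^\infty(\mathbb R)$, $\hat v\in C_c^\infty(\mathbb R\setminus\{0\})$ and $\int_{-\infty}^0v=1$. Then $Tf(x)=\delta\,w_\delta(x_1,x_2/\delta)$, with $w_\delta$ bounded in the Schwartz class as $\delta\to0$. So $\|Tf\|_p\le C\delta^{1+1/p}$. For $x_2>0$ choose $\ep=x_2$. Since $\int v=0$, dominated convergence gives
$$
\lim_{\delta\to0}\delta^{-1}T^{x_2}f(x)=\int_{-x_2}^{x_2}K(y_1,x_2)\,g(x_1-y_1)\,dy_1 .
$$
The limit is continuous and not identically zero. By Fatou's lemma, $\|T^*f\|_p\ge c\,\delta$ for small $\delta$.
\end{example}

\begin{example}[Smoothness is needed]\label{E5}
Let $n\ge3$ and $k\ge1$. We give a kernel of class $C^k$ for which Theorem \ref{T1}(b) fails in $L^2$. Harmonics of high degree in two variables and Bernstein's inequality are both used in \cite{CD}, in the study of Theorem A.

Let $d=k+4$, take $H$ as in Example \ref{E1}, and set $\Omega(\zeta)=H(\zeta)w(\zeta_n)$ on the sphere. Here $w$ is real, supported in $[1/4,3/4]$, and of class $C^k$ but not $C^{k+1}$. The set $\{H=0\}$ consists of $d$ hyperplanes, and $\Omega$ is odd under the reflection in each of them. So $H$ divides every $P_j$, and $\hat\mu=HU$ with $U$ entire. The classical formula
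$$
m(\xi)=-\int_{S^{n-1}}\Big(\log|\xi\cdot\zeta|+\frac{i\pi}2\operatorname{sgn}(\xi\cdot\zeta)\Big)\Omega(\zeta)\,dS(\zeta)
$$
shows that $m$ is real analytic near $e_n$. It vanishes on the same hyperplanes, and so $|m|\le C|H|$ there.

If (b) held in $L^2$, Plancherel's theorem would give $|\int_0^\ep\hat\mu(s\xi)\,ds/s|\le C|H(\xi)|$ for $\xi$ near $e_n$ and all $\ep$. Dividing by $H(\xi)$ and letting $\xi\to e_n$, we find that $\Phi(t)=\int_0^ts^{d-1}U(se_n)\,ds$ is bounded for $t>0$. Applying $H(\partial)$ to $\hat\mu=HU$ at $se_n$ shows that $U(se_n)$ is a non-zero constant times $\hat w_1(s)$, where $w_1(t)=(1-t^2)^{d+(n-3)/2}w(t)$. As $w_1$ is real, $\Phi$ is bounded on the whole line. It is entire of exponential type, so $\Phi'$ is bounded by Bernstein's inequality. Thus $|\hat w_1(s)|\le C|s|^{-k-3}$, and $w\in C^{k+1}$, a contradiction.
\end{example}

\end{document}
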